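\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,8.8in}]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Moduli space of metrics of positive Ricci curvature on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a lens space of dimension at least $9$ such that the order of $\pi_1(L)$ does not divide $6$. We prove that the moduli space of metrics of positive Ricci curvature on $L$ has infinitely many path components. If the order is a prime $p\geq5$ and the dimension is at least $13$, then up to finite index these metrics realize all relative eta-invariants of metrics of positive scalar curvature. For these manifolds, this carries results of Botvinnik and Gilkey over from scalar to Ricci curvature.
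\end{abstract}

\section{Introduction}

For a closed manifold $M$ let $\mathcal M_{scal>0}(M)$ and $\mathcal M_{Ric>0}(M)$ be the moduli spaces of metrics of positive scalar and positive Ricci curvature. Index theory provides invariants which separate components of both spaces. Metrics of positive scalar curvature with many different invariants can be produced by surgery and bordism. No comparable tool exists for Ricci curvature, and it is a basic problem to decide how much of the topology of the first space survives in the second.

Spherical space forms are a natural test case. Botvinnik and Gilkey \cite{BG95,BG96} used eta-invariants to show that $\mathcal M_{scal>0}$ has infinitely many components for non-simply connected spherical space forms of odd dimension at least five. For Ricci curvature, the first manifolds with infinitely many components were found by Kreck and Stolz \cite{KS93} in dimension seven. Wraith \cite{W11} treated the spheres of dimension $4k+3\geq7$, and further examples in these dimensions appear in \cite{DKT18}. Dessai and Gonz\'alez-\'Alvaro \cite{DG21} obtained the first examples of dimension $4k+1$, which are homotopy real projective spaces. For later work see \cite{D22,G24,GW22,D25}.

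The published examples of dimension $4k+1$ that we know of all have fundamental group $\Z_2$. In that case the rho-invariant of the signature operator vanishes. For larger cyclic groups it is a non-trivial diffeomorphism invariant, and in the natural families of examples it grows along with the eta-invariant of the Dirac operator. One then obtains infinitely many manifolds instead of infinitely many metrics on one manifold. We show how to vary the Dirac invariant while keeping the signature invariant fixed.

By a lens space of order $m$ we mean the quotient of an odd-dimensional sphere by a free linear action of $\Z_m$, with arbitrary weights.

\begin{theoremA}
Let $L$ be a lens space of dimension $n\geq9$ whose order does not divide $6$. Then $\mathcal M_{Ric>0}(L)$ has infinitely many path components. In fact, its image meets infinitely many components of $\mathcal M_{scal>0}(L)$.
\end{theoremA}

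One may also ask whether eta-invariants satisfy additional linear constraints under positive Ricci curvature. For prime order we show that they do not. Let $\gamma$ generate $\pi_1(L)$. For a metric $g$ of $scal>0$ on $L$ put
$$\Delta(g):=\eta_\gamma(S^n,g)-\eta_\gamma(S^n,g_{round}),$$
where $\eta_\gamma$ is the equivariant eta-invariant of the Dirac operator of the lifted metric.

\begin{theoremB}
Let $L$ be a lens space of prime order $p\geq5$ and dimension $n\geq13$. The numbers $\Delta(g)$, for $g$ of positive scalar curvature, generate a free abelian group of rank $(p-1)/2$. This group has a subgroup of finite index each element of which equals $\Delta(g)$ for some metric $g$ of positive Ricci curvature.
\end{theoremB}

The corresponding differences at the other non-trivial elements of $\pi_1(L)$ are the Galois conjugates of $\Delta(g)$. Hence $\Delta(g)$ determines all relative eta-invariants of $g$.

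We do not treat every spherical space form. Our argument leaves out non-cyclic groups, the dimensions $5$ and $7$, and the orders dividing $6$ (for order two see \cite{DG21}). The exception at the prime $3$ is visible in formula \eqref{EQ: key}.

Section \ref{S: outline} summarizes the argument. Section \ref{S: eta} collects the facts from index theory that we use. In Section \ref{S: twists} we construct the gluing maps and study their topology, and in Section \ref{S: metrics} we construct the metrics. The two theorems are proved in Sections \ref{S: A} and \ref{S: B}.

\section{Outline of proofs}\label{S: outline}

Write $L=S(V\oplus W)/\Gamma$, where $W$ has complex dimension two. The sphere is the union of two disk bundles along $P=S(V)\times S(W)$. We reglue them by an equivariant diffeomorphism $\varphi$ of $P$, as in Milnor's construction of exotic spheres \cite{M59}. If the product metric on $P$ is joined to its pull-back under $\varphi$ by invariant metrics of $Ric>0$, then the new manifold has an invariant metric of $Ric>0$. This kind of gluing along an isotopy appears in the work of Colding and Naber \cite{CN13} and of Burdick \cite{B20}.

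Diffeomorphisms which are fiberwise orthogonal over one of the two factors have the required property. This was exploited on $S^3\times S^3$ by Bru\`e, Naber and Semola \cite{BNS25}. We use both factors. Since $S(W)/\Gamma$ is three-dimensional, many representations of $\Gamma$ define the same vector bundle over it. We may therefore replace $V$ by a representation in which a chosen subgroup has a fixed plane and in which the other weights are almost arbitrary. We then rotate the fibers $S(W)$ along the resulting circle of fixed points.

This changes the Dirac and signature invariants by explicit amounts. As in \cite{DG21}, we compute the former by applying Donnelly's fixed point formula to a coboundary of positive scalar curvature. If $4$ divides the order, one choice of weights already leaves the signature invariant unchanged. Otherwise we combine four choices, so that the signature terms cancel by the duplication formula for the cotangent. In both cases the Dirac term is non-zero. Finally, surgery theory shows that a power of the resulting diffeomorphism is pseudo-isotopic to the identity. So infinitely many of the reglued manifolds are diffeomorphic to $L$.

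\section{Equivariant eta-invariants}\label{S: eta}

Spaces of metrics carry the smooth topology, and moduli spaces are their quotients by the full diffeomorphism group. Two metrics of $scal>0$ are called \emph{isotopic} if they are joined by a path of such metrics. When a group action is given, all metrics are understood to be invariant.

\subsection{Fixed point formulas}

Let $Y$ be a closed oriented Riemannian manifold of odd dimension on which a finite cyclic group acts freely by orientation preserving isometries, and let $\gamma\neq1$. Suppose $\gamma$ preserves a spin structure. A lift of $\gamma$ then defines the equivariant eta-invariant $\eta_\gamma(Y)$ of the Dirac operator. The other lift gives the opposite sign. \emph{If $\gamma$ has odd order we always use its unique lift of odd order.}

Suppose $Y=\partial X$ for a compact manifold $X$, that all structures extend to $X$, and that the metric is a product near $Y$. Donnelly's theorem \cite[Thm.~1.2]{Do78} says
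$$\mathrm{ind}_\gamma(X)=\sum_F\mathfrak a_F-\tfrac12\big(h_\gamma+\eta_\gamma(Y)\big).$$
Here $\mathrm{ind}_\gamma$ is the character of the Atiyah--Patodi--Singer index and $h_\gamma$ is the character of the harmonic spinors on $Y$. The sum runs over the components $F$ of $X^\gamma$, and $\mathfrak a_F$ is the usual local contribution. If $X$ has $scal>0$, the Lichnerowicz formula gives
\begin{equation}\label{EQ: Donnelly}
\eta_\gamma(Y)=2\sum_F\mathfrak a_F.
\end{equation}
In particular $\eta_\gamma$ is invariant under free spin bordisms of $scal>0$. An isotopy gives such a bordism after stretching \cite[Lemma 3]{GL80}, so isotopic metrics have the same invariant.

The signature operator gives an invariant $\rho_\gamma(Y)$ which depends only on the oriented smooth action (\cite[\S7]{AS68}, \cite{APS75}). If $Y=\partial X$ equivariantly, then
\begin{equation}\label{EQ: rho}
\rho_\gamma(Y)=\sum_F\mathfrak b_F-\sign(\gamma,X),
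\end{equation}
where $\mathfrak b_F$ is the local contribution in the $G$-signature theorem.

For a root of unity $\lambda\neq1$ put
$$A(\lambda):=\frac1{\lambda^{1/2}-\lambda^{-1/2}},\qquad B(\lambda):=\frac{\lambda+1}{\lambda-1}.$$
If $\lambda$ has odd order, $\lambda^{1/2}$ is its square root of odd order. Otherwise $A(\lambda)$ is only defined up to sign.

\begin{lemma}\label{L: local}
\begin{enumerate}
\item Let $F$ be a $2$-torus whose normal bundle is a sum of complex line bundles $E_0,\dots,E_l$, on which $\gamma$ acts by $\lambda_0,\dots,\lambda_l$. Suppose $E_0$ has degree $e$ and the others are trivial. Then
$$2\mathfrak a_F=\pm\, e\,B(\lambda_0)\prod_{i\geq0}A(\lambda_i),\qquad
\mathfrak b_F=e\,c(\lambda_0)\prod_{i\geq1}B(\lambda_i),$$
where $c(\lambda_0)$ depends only on $\lambda_0$ and $l$. If $\gamma$ has odd order, the sign depends only on $l$.
\item For $F$ of any dimension, $\mathfrak b_F=0$ if the $(-1)$-eigenbundle of $\gamma$ has a nowhere vanishing section. The same holds if $\dim F>0$, the tangent bundle of $F$ is stably trivial and all normal eigenbundles are trivial.
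\end{enumerate}
\end{lemma}

\begin{proof}
We use the formulas of \cite[\S\S5--6]{AS68}. A normal line bundle with eigenvalue $\lambda$ and first Chern class $x$ contributes the factors
$$\frac1{\lambda^{1/2}e^{x/2}-\lambda^{-1/2}e^{-x/2}}\qquad\text{and}\qquad\frac{\lambda e^x+1}{\lambda e^x-1}$$
to the two integrands. The square roots of odd order describe the lift of odd order. Taking the terms linear in $x$ gives (1). The signature integrand is a multiple of the Euler class of the $(-1)$-eigenbundle, and it is a constant if all characteristic classes vanish. This gives (2).
\end{proof}

\subsection{An invariant of components of the moduli space}

We use the same letter for a metric on $L=S^n/\Gamma$ and for its lift to $S^n$.

\begin{lemma}\label{L: moduli}
The function $I(g):=\max_{\gamma\neq1}|\eta_\gamma(S^n,g)|$ descends to a locally constant function on $\mathcal M_{scal>0}(L)$.
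\end{lemma}

\begin{proof}
Nearby metrics of $scal>0$ are isotopic, so $I$ is locally constant. A diffeomorphism of $L$ lifts to a diffeomorphism of $S^n$ which normalizes $\Gamma$. The spin structure of $S^n$ is unique, and changes of orientation or lift affect only signs. Hence $I$ is invariant under diffeomorphisms.
\end{proof}

\section{Twists of a product of spheres}\label{S: twists}

\subsection{Lens spaces and twists}

Let $\Gamma\subset\C^*$ be the group of $m$-th roots of unity and let $\chi^a$ be the representation $\gamma\mapsto\gamma^a$. Write $n=2j+5$ with $j\geq2$, and
$$L=S(V\oplus W)/\Gamma,\qquad W=\chi^{q_1}\oplus\chi^{q_2},\qquad V=\chi^{q_3}\oplus\dots\oplus\chi^{q_{j+3}},$$
where all $q_i$ are prime to $m$. The sphere is the union of $N_0:=D(V)\times S(W)$ and $N_1:=S(V)\times D(W)$ along
$$P:=S(V)\times S(W)=S^{2j+1}\times S^3.$$
Let $h=g_V+g_W$ be the product of the unit round metrics on $P$.

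We call an equivariant diffeomorphism $\varphi$ of $P$ \emph{admissible} if it is equivariantly homotopic to the identity and, after forgetting the action, smoothly isotopic to the identity. These diffeomorphisms form a group. Put
$$\Sigma_\varphi:=N_0\cup_\varphi N_1,\qquad L_\varphi:=\Sigma_\varphi/\Gamma,\qquad
T_\varphi:=P\times[0,1]\big/(x,1)\sim(\varphi(x),0).$$
The group $\Gamma$ acts freely on $\Sigma_\varphi$ and $T_\varphi$. Without the action, these manifolds are $S^n$ and $P\times S^1$.

A \emph{twist} is an admissible $\varphi$ together with a smooth path $h_s$, $s\in[0,1]$, of invariant metrics of $Ric>0$ on $P$ which equals $h$ near $0$ and $\varphi^*h$ near $1$. A twist equips $T_\varphi$ with the metric $h_s+R^2ds^2$, which has $scal>0$ for large $R$. A homotopy of the family of fiber metrics through metrics of $scal>0$ does not change its isotopy class.

\subsection{Construction of twists}

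Let $H\subset\Gamma$ be a subgroup of order $c$ and let $a=(a_1,\dots,a_j)\in\Z^j$. We consider two types of data:
\begin{enumerate}
\item[(I)] $c\geq5$ is odd, and all $a_i$ are odd and prime to $c$;
\item[(II)] $c=4$ and $a=(2,1,\dots,1)$.
\end{enumerate}
Put
$$U:=\chi^{a_1}\oplus\dots\oplus\chi^{a_j},\qquad V_a:=\chi^c\oplus U,\qquad P_a:=S(V_a)\times S(W).$$
Every point of the circle $S(\chi^c)\subset S(V_a)$ has isotropy group $H$. The action on $P_a$ is still free.

\begin{lemma}\label{L: bundles}
The oriented Euclidean $\Gamma$-vector bundles $V\times S(W)$ and $V_a\times S(W)$ over $S(W)$ are isomorphic.
\end{lemma}

\begin{proof}
Oriented bundles of rank $2j+2$ over the $3$-manifold $S(W)/\Gamma$ are classified by $w_2$. If $m$ is odd, $w_2$ lies in the zero group. If $m$ is even, it is determined by the parity of the sum of the weights. For $V$, and for $V_a$ of either type, this sum is congruent to $j+1$ modulo $2$.
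\end{proof}

Let $\Gamma$ act on $SO(W)=SO(4)$ by conjugation. An equivariant map $\alpha:S(V_a)\to SO(W)$ defines an equivariant diffeomorphism $\varphi_\alpha(x,y):=(x,\alpha(x)y)$ of $P_a$. Let $U(1)\subset SO(W)$ be the group of rotations of the summand $\chi^{q_1}$.

\begin{lemma}\label{L: alpha}
There is a smooth equivariant map $\alpha:S(V_a)\to SO(W)$ with the following properties.
\begin{enumerate}
\item It equals $1$ outside a union of small disjoint balls centered at the points of one orbit in $S(\chi^c)$.
\item It maps the circle $S(\chi^c)$ to $U(1)$ with non-zero degree.
\item The diffeomorphism $\varphi_\alpha$ is equivariantly homotopic, and non-equivariantly isotopic, to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the group of based loops $[-1,1]\to SO(4)$. The $H$-equivariant homotopy classes of maps $S(U)\to\Omega$ form a group under pointwise multiplication. We claim that this group is finite.

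The isotropy groups of $H$ on $S(U)$ lie in $\{\pm1\}$. They act on $W$ by $\pm Id$ and hence trivially on $\Omega$. Also, $H$ acts trivially on $\pi_*(\Omega)$ because $SO(4)$ is connected. The obstructions to an equivariant homotopy therefore lie in the groups
$$H^i\big(S(U)/H;\pi_{i+1}(SO(4))\big).$$
The coefficients are finite unless $i=2$. The group for $i=2$ is finite as well, since $S(U)/H$ is a rational homology sphere of odd dimension. This proves the claim.

Let $\ell\in\Omega$ be a loop of degree one in $U(1)$. It is fixed by $\Gamma$. By the claim, for some $N>0$ the constant map $S(U)\to\Omega$ with value $\ell^N$ is equivariantly null-homotopic. A null-homotopy gives an $H$-equivariant map
$$[-1,1]\times D(U)\to SO(W)$$
which is $1$ near the boundary and equals $\ell^N$ near $[-1,1]\times\{0\}$. We may take it to be smooth. Identify its domain with a small $H$-invariant neighborhood of a point of $S(\chi^c)$, with $[-1,1]\times\{0\}$ lying in this circle. Extend by $\Gamma$-equivariance, and by $1$ elsewhere. The resulting map $\alpha$ satisfies (1) and (2), with degree $\pm Nm/c$.

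These two properties pass to positive powers of $\alpha$. Since $\pi_{2j+1}(SO(4))$ is finite, we may assume that $\alpha$ is null-homotopic. Then $\varphi_\alpha$ is isotopic to the identity.

Now consider the equivariant maps $f_k:P_a\to S(W)$, $f_k(x,y)=\alpha(x)^ky$, as sections of an oriented $S^3$-bundle over $P_a/\Gamma$. They all induce the same map on $H^3$. So their primary differences lie in the kernel of $H^3(P_a/\Gamma;\Z)\to H^3(P_a;\Z)$, which is finite. The higher differences lie in finite groups because $\pi_i(S^3)$ is finite for $i>3$. Hence $f_k$ and $f_{k'}$ are equivariantly homotopic for some $k>k'$. Then so are $\varphi_\alpha^k$ and $\varphi_\alpha^{k'}$, and $\alpha^{k-k'}$ satisfies (3).
\end{proof}

\subsection{Computation of the invariants}

\begin{proposition}\label{P: twists}
For $(H,a)$ of type (I) or (II) there are an admissible diffeomorphism $\varphi_a$ of $P$ and an integer $e_a\neq0$ with the following property. For every $k\in\Z$, the map $\varphi_a^k$ underlies a twist whose mapping torus $T$ satisfies
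$$\eta_\gamma(T)=k\,e_a\,u(\gamma)\prod_{i=1}^jA(\gamma^{a_i}),\qquad
\rho_\gamma(T)=k\,e_a\,v(\gamma)\prod_{i=1}^jB(\gamma^{a_i})$$
for all $\gamma\in H$ with $\gamma^2\neq1$, and $\rho_\gamma(T)=0$ for all other $\gamma\in\Gamma\setminus\{1\}$. Here
$$u(\gamma)=\pm B(\gamma^{q_1})A(\gamma^{q_1})A(\gamma^{q_2})\neq0$$
and $v(\gamma)$ are independent of $a$ and $k$. Both spin structures of $T$ are $H$-invariant, and the formula for $\eta_\gamma$ holds for either of them. For type (II) it is understood up to sign.
\end{proposition}

\begin{proof}
\textbf{The path of metrics.} Consider an equivariant Euclidean vector bundle of rank at least three over a closed manifold of $Ric>0$, with a compact family of invariant metric connections. The associated connection metrics on the sphere bundle have $Ric>0$ once the round fibers are small enough (\cite{N79}, \cite[9.70]{Be87}). For a trivial connection they are product metrics, and have $Ric>0$ for every fiber radius. So the product metrics of two invariant trivial connections are joined through invariant metrics of $Ric>0$: shrink the fibers, interpolate linearly between the connections, and expand the fibers again.

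Let $\psi:P\to P_a$ be the orientation preserving equivariant diffeomorphism given by Lemma \ref{L: bundles}, and let $h_a$ be the product metric on $P_a$. With base $S(W)$, the observation above gives a path $\sigma$ from $h$ to $\psi^*h_a$. With base $S(V_a)$, it gives a path $\sigma'$ from $h_a$ to $(\varphi_\alpha^k)^*h_a$. Put $\varphi_a:=\psi^{-1}\varphi_\alpha\psi$. This map is admissible by Lemma \ref{L: alpha}. We define the twist by running through $\sigma$, then $\psi^*\sigma'$, and then $(\varphi_a^k)^*\sigma$ backwards.

\smallskip
\noindent\textbf{The coboundary.} Via $\psi$, the mapping torus $T$ is the sphere bundle of the equivariant rank four bundle
$$E\to S(V_a)\times S^1$$
with clutching function $\alpha^k$. In the mapping torus the two copies of $\sigma$ are adjacent and cancel up to homotopy. The shrinking and expanding parts of $\sigma'$ then cancel in the same way. So the metric on $T$ is isotopic to a connection metric on $S(E)$ with small round fibers. Shrinking them further preserves $scal>0$. Filling the fibers with small torpedo disks, we obtain a metric of $scal>0$ on $X:=D(E)$ which is a product near the boundary.

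Without the action, $X$ is $S^{2j+1}\times S^1\times D^4$. Its intersection form vanishes, so $\sign(\gamma,X)=0$. It has two spin structures, which restrict to those of $T$. They are distinguished along the circle $\{x\}\times S^1$, where $x\in S(\chi^c)$ lies outside the support of $\alpha$. Near this circle $H$ acts as the product of a linear action and the trivial action on $S^1$. Hence it preserves both spin structures.

\smallskip
\noindent\textbf{The fixed points.} For $\gamma\neq1$ we have $X^\gamma=S(V_a^\gamma)\times S^1$, inside the zero section.

If $\gamma\notin H$, then $\gamma$ moves each ball in Lemma \ref{L: alpha}(1) off itself. So $\alpha=1$ on $S(V_a^\gamma)$, all normal eigenbundles are trivial, and $\rho_\gamma(T)=0$ by Lemma \ref{L: local}(2).

If the type is (II) and $\gamma=-1$, the summand $\chi^{a_2}=\chi$ gives a trivial subbundle of the $(-1)$-eigenbundle. Again $\rho_\gamma(T)=0$.

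In the remaining cases $X^\gamma$ is the torus $S(\chi^c)\times S^1$. Its normal bundle is a sum of line bundles with eigenvalues $\gamma^{q_1},\gamma^{q_2},\gamma^{a_1},\dots,\gamma^{a_j}$. By Lemma \ref{L: alpha}(2) the first has degree $ke_a$, where $e_a\neq0$ does not depend on $\gamma$, and the others are trivial. The formulas now follow from \eqref{EQ: Donnelly}, \eqref{EQ: rho} and Lemma \ref{L: local}(1).
\end{proof}

\subsection{The diffeomorphism type}

For admissible $\varphi$ and $\varphi'$ we have
\begin{equation}\label{EQ: additive}
\rho_\gamma(T_{\varphi\varphi'})=\rho_\gamma(T_\varphi)+\rho_\gamma(T_{\varphi'}).
\end{equation}
Indeed, the three mapping tori bound a $P$-bundle over a pair of pants, with free $\Gamma$-action. Without the action this bundle is trivial, so its intersection form vanishes and \eqref{EQ: rho} applies.

\begin{proposition}\label{P: surgery}
Let $\varphi$ be admissible with $\rho_\gamma(T_\varphi)=0$ for all $\gamma\neq1$. Then for some $N>0$ the diffeomorphism of $Z:=P/\Gamma$ induced by $\varphi^N$ is pseudo-isotopic to the identity.
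\end{proposition}

\begin{proof}
We use the smooth surgery sequence of the $n$-manifold $Z\times[0,1]$ relative to its boundary \cite[Ch.~10]{Wa99},
$$L^s_{n+1}(\Z\Gamma)\longrightarrow\mathcal S^s_\partial(Z\times[0,1])\longrightarrow[Z\times[0,1]/\partial,\,G/O].$$
It is an exact sequence of groups under stacking. A homotopy from the identity to $\varphi$ gives a simple homotopy equivalence of $Z\times[0,1]$ which is a diffeomorphism on the boundary. Let $\xi$ be its class in the structure set. If $\xi^N$ is trivial, then some diffeomorphism of $Z\times[0,1]$ restricts to the identity and to $\varphi^N$ on the two ends. So it suffices to show that $\xi$ has finite order.

The map $G/O\to BSO$ is a rational equivalence, and $H^*(Z\times[0,1],\partial)$ injects into $H^*(Z\times S^1)$. Hence the normal invariant of $\xi$ is detected rationally by the difference of the Pontryagin classes of $T_\varphi/\Gamma$ and $Z\times S^1$. Both manifolds are finitely covered by $P\times S^1$, so these classes vanish. It follows that some power $\xi^k$, $k>0$, is the image of an element $\omega\in L^s_{n+1}(\Z\Gamma)$.

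Realize $\omega$ by a normal cobordism, glue the two ends of $[0,1]$, and pass to the $\Gamma$-cover. This gives a free $\Gamma$-bordism between $P\times S^1$ and $T_{\varphi^k}$ whose equivariant signature is, up to sign, the multisignature of $\omega$. By \eqref{EQ: rho} and \eqref{EQ: additive} this character vanishes at all $\gamma\neq1$. So it is a multiple of the regular character, and it is zero if $n+1\equiv2\bmod4$.

The kernel of the multisignature is a torsion group \cite[Ch.~13A]{Wa99}. Therefore a positive multiple of $\omega$ comes from $L_{n+1}(\Z)$. That group acts on the structure set by connected sum with homotopy $n$-spheres, and these form a finite group \cite{KM63}. Hence $\xi$ has finite order.
\end{proof}

If $\varphi$ is pseudo-isotopic to the identity on $Z$, then $L_\varphi$ is diffeomorphic to $L$ by a map which is the identity on $N_0/\Gamma$. This map preserves the orientation and the identification of the fundamental group with $\Gamma$.

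\section{Metrics of positive Ricci curvature}\label{S: metrics}

\begin{proposition}\label{P: metric}
Consider twists with diffeomorphisms $\varphi_1,\dots,\varphi_N$ and mapping tori $T_1,\dots,T_N$, and put $\varphi:=\varphi_N\circ\dots\circ\varphi_1$. Then $\Sigma_\varphi$ has an invariant metric $g$ of $Ric>0$ such that
$$\eta_\gamma(\Sigma_\varphi,g)=\eta_\gamma(S^n,g_{round})+\sum_{i=1}^N\eta_\gamma(T_i)$$
for every $\gamma\neq1$ which preserves the spin structures of the $T_i$. If $\gamma$ has even order, the identity holds for suitable choices of lifts.
\end{proposition}

\begin{proof}
Concatenate the paths of the twists, each pulled back by the preceding diffeomorphisms. This gives a path $h_s$ of metrics of $Ric>0$ with $h_s=h$ for $s\leq0$ and $h_s=\varphi^*h$ for $s\geq1$.

\smallskip
\noindent\textbf{The neck.} For $\kappa,\delta\in(0,1)$ put
$$f(t):=\sqrt{1+2\kappa t},\qquad s(t):=\delta\log f(t)-1,\qquad k_t:=f(t)^2h_{s(t)}.$$
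Consider $dt^2+k_t$ on $P\times[0,t_1]$, where $s(t_1)=2$. The function $\ell:=f'/f=\kappa/f^2$ satisfies $\ell'=-2\ell^2$ and $\ell\leq\kappa/f$, and we have $s'=\delta\ell$. The shape operator of the slices is
$$\II=\ell\,(Id+\delta K_s),\qquad K_s:=\tfrac12h_s^{-1}\partial_sh_s.$$
For a unit vector $X$ tangent to a slice, the Gauss, Codazzi and Riccati equations give
\begin{align*}
Ric(\partial_t,\partial_t)&=-\tr\II'-\tr\II^2\geq(n-1-C\delta)\,\ell^2,\\
|Ric(\partial_t,X)|&=|(\mathrm{div}\,\II-d\tr\II)(X)|\leq C\delta\,\ell/f,\\
Ric(X,X)&=Ric_{k_t}(X,X)-\langle(\II'+(\tr\II)\,\II)X,X\rangle\geq(c_0-C\kappa^2)/f^2.
\end{align*}
The positive constants $c_0$ and $C$ depend only on the path $h_s$. So the neck has $Ric>0$ if $\delta$ and $\kappa$ are small.

\smallskip
\noindent\textbf{The caps.} Fix a smooth function $\beta$ on $[0,\pi/2]$ which vanishes near $0$ and has $\beta(\pi/2)=0$ and $\beta'(\pi/2)=1$. On $N_0$ consider
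$$dr^2+\big(\sin r+\epsilon\beta(r)\big)^2g_V+\big(1+\epsilon\beta(r)\big)^2g_W.$$
For $\epsilon=0$ this is the product of a round hemisphere and a round sphere. So it has $Ric>0$ for small $|\epsilon|$. The same holds on $N_1$ with $V$ and $W$ interchanged.

Put $F:=f(t_1)\geq1$. Attach $N_0$, with $\epsilon=\kappa$, to the neck at $t=0$. Attach $N_1$, with $\epsilon=-\kappa/F$ and all lengths multiplied by $F$, at $t=t_1$ by means of $\varphi$. Near the two junctions the metric is a doubly warped product whose warping functions are piecewise smooth and of class $C^1$. Its Ricci curvature depends affinely on their second derivatives. Hence mollifying them near the junctions preserves $Ric>0$. This defines $g$.

\smallskip
\noindent\textbf{Stretching.} Away from the two core spheres, $g$ has the form $dt^2+k_t$ on the product of $P$ with an open interval, and every slice $k_t$ has $scal>0$. For a function $w(t)\in(0,1]$,
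$$scal(w^{-1}dt^2+k_t)=(1-w)\,scal(k_t)+w\,scal(dt^2+k_t)-w'\tr\II.$$
The mean curvature $\tr\II$ is positive near the first end of the interval and negative near the second. Choose $w$ equal to $1$ very near both ends, non-increasing near the first, non-decreasing near the second, and equal to a constant $w_0$ in between. Then the last term is nonnegative. So decreasing $w_0$ from $1$ is an isotopy.

Now take a compact family of smooth metrics of the form $dt^2+k_t$, where the length of the interval may vary. Suppose that all slices have $scal>0$ and that near the ends the metrics are doubly warped and have $scal>0$. The same formula shows that for small $w_0$ all the stretched metrics have $scal>0$. Thus, after stretching, we may deform the path of slices through metrics of $scal>0$ without changing the isotopy class.

We first deform the path on the neck so that it runs through $h_s$ at a fixed scale, pauses before and after each twist, and only then expands. This shows that $g$ is isotopic to a metric obtained by cutting
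$$(S^n,g')\sqcup T_1\sqcup\dots\sqcup T_N$$
along product collars over $P$ and joining the pieces in a chain. Here the $T_i$ are suitably scaled and $g'$ is doubly warped.

Next we deform the warping functions of $g'$ to those of the round metric, by linear interpolation near the ends. Near each end, the collapsing function remains concave and increasing in the distance to the core, and the other remains concave and non-increasing. So the scalar curvature stays positive there, and $g'$ is isotopic to $g_{round}$.

\smallskip
\noindent\textbf{The bordism.} Suppose a manifold $Y$ of $scal>0$ contains two disjoint isometric product collars over $P$, and $Y'$ is obtained by cutting both and regluing crosswise. Let $Y^\circ$ be the complement of the collars. Let $O$ be an octagon with a metric which is a product near its sides and corners, and whose sides have equal length $R$. Then
$$(Y^\circ\times[0,R])\cup(P\times O),$$
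glued along alternate sides of $O$, is a bordism from $Y$ to $Y'$. Scaling $O$ up only lengthens the collars, and makes the scalar curvature of the bordism positive.

Apply this $N$ times. We obtain a bordism of $scal>0$, with free $\Gamma$-action, from $S^n\sqcup T_1\sqcup\dots\sqcup T_N$ to $\Sigma_\varphi$. Up to homotopy it is the union of $S^n$ and the $T_i$ along copies of the $2$-connected manifold $P$. So spin structures on the $T_i$ extend uniquely to it, and $\gamma$ preserves the extension. The identity now follows from \eqref{EQ: Donnelly}.
\end{proof}

\section{Proof of Theorem A}\label{S: A}

By Lemma \ref{L: moduli} it suffices to find metrics of $Ric>0$ on $L$ for which $|\eta_\gamma|$ is unbounded for some $\gamma\neq1$. Since $m$ does not divide $6$, either $4$ divides $m$ or $m$ has an odd divisor $c\geq5$.

\smallskip
\noindent\textbf{The order is divisible by four.} Take $(H,a)$ of type (II). For $\gamma=\pm i$ we have $B(\gamma^{a_1})=B(-1)=0$. So Proposition \ref{P: twists} gives $\rho_\gamma(T_{\varphi_a})=0$ for all $\gamma\neq1$. By Proposition \ref{P: surgery}, $L_{\varphi_a^k}$ is diffeomorphic to $L$ for all multiples $k$ of some $N>0$. On the other hand, for $\gamma=i$ the mapping torus of the $k$-th twist has $|\eta_\gamma|=C|k|$ with $C>0$. Proposition \ref{P: metric}, applied to this single twist, gives the required metrics.

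\smallskip
\noindent\textbf{The order has an odd divisor $c\geq5$.} Let $H$ have order $c$. Fix integers $a_3,\dots,a_j$ prime to $c$, for instance all equal to $1$. We use four choices of the first two weights, with the following coefficients:
$$\begin{array}{c|cccc}
(a_1,a_2)&(1,2)&(1,1)&(2,4)&(2,2)\\ \hline
\text{coefficient}&2&-1&-2&1
\end{array}$$
Add $c$ to every even weight. This makes the data of type (I) and does not change $\gamma^{a_i}$ for $\gamma\in H$.

Let $e$ be a non-zero common multiple of the four integers $e_a$. For each of the four choices take the twist of Proposition \ref{P: twists} for which $ke_a$ is $e$ times the coefficient. Let $T_1,\dots,T_4$ be the mapping tori and let $\varphi$ be the composition of the four diffeomorphisms. For a function $G$ put
$$Q_G(\lambda):=2G(\lambda)G(\lambda^2)-G(\lambda)^2.$$
By \eqref{EQ: additive} and Proposition \ref{P: twists} we have $\rho_\gamma(T_\varphi)=0$ for $\gamma\notin H$, while for $\gamma\in H\setminus\{1\}$
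\begin{align}
\rho_\gamma(T_\varphi)&=e\,v(\gamma)\,\big(Q_B(\gamma)-Q_B(\gamma^2)\big)\prod_{i\geq3}B(\gamma^{a_i}),\notag\\
\sum_{l=1}^4\eta_\gamma(T_l)&=e\,u(\gamma)\,\big(Q_A(\gamma)-Q_A(\gamma^2)\big)\prod_{i\geq3}A(\gamma^{a_i}).\label{EQ: sum}
\end{align}
Since $B(\lambda^2)=(B(\lambda)^2+1)/(2B(\lambda))$, the function $Q_B$ is identically $1$. Hence $\rho_\gamma(T_\varphi)=0$ for all $\gamma\neq1$.

Now let $\gamma$ generate $H$, and put $z:=\gamma^{1/2}+\gamma^{-1/2}$. Then $A(\gamma)^2=1/(z^2-4)$ and $A(\gamma^2)=A(\gamma)/z$, so that $Q_A(\gamma)=-1/(z(z+2))$. Replacing $\gamma$ by $\gamma^2$ replaces $z$ by $z^2-2$. Therefore
\begin{equation}\label{EQ: key}
Q_A(\gamma)-Q_A(\gamma^2)=-\frac{(z-2)(z+1)^2}{z^2(z+2)(z^2-2)}.
\end{equation}
This vanishes only if $\gamma^3=1$. As $c\geq5$, the number \eqref{EQ: sum} is non-zero.

By Proposition \ref{P: surgery}, $L_{\varphi^k}$ is diffeomorphic to $L$ for all positive multiples $k$ of some $N>0$. Apply Proposition \ref{P: metric} to the four twists, repeated $k$ times. We obtain a metric $g_k$ of $Ric>0$ on $L$ with
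\begin{equation}\label{EQ: final}
\eta_\gamma(S^n,g_k)-\eta_\gamma(S^n,g_{round})=k\sum_{l=1}^4\eta_\gamma(T_l).
\end{equation}
These numbers are unbounded. This proves Theorem A.\qed

\section{Proof of Theorem B}\label{S: B}

Let $m=c=p$. By Galois conjugation we may take $\gamma=e^{2\pi i/p}$.

We first bound the rank. Let $g$ have $scal>0$. Apply Donnelly's theorem to $S^n\times[0,1]$ with any invariant metric which restricts to $g_{round}$ and $g$ on the two ends and is a product near them. There are no fixed points and no harmonic spinors on the boundary. So $\Delta(g)$ is twice the value of a virtual character, and lies in $\Z[\gamma]$.

The spinor bundle of $S^n$ has an antilinear automorphism which commutes with $\Gamma$. It commutes with the Dirac operator if $n\equiv3\bmod4$ and anticommutes with it if $n\equiv1\bmod4$. Accordingly $\Delta(g)$ is real or purely imaginary. Hence all the numbers $\Delta(g)$ lie in a free abelian group $\Lambda$ of rank $(p-1)/2$. It remains to realize a subgroup of this rank by metrics of $Ric>0$.

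Since $n\geq13$ we have $j\geq4$. For $1\leq b\leq(p-1)/2$ carry out the second construction of Section \ref{S: A} with
$$(a_3,\dots,a_j)=(b,b,1,\dots,1).$$
The number \eqref{EQ: sum} becomes $e\,x_b$, where
$$x_b:=x\cdot A(\gamma^b)^2=-\frac{x}{4\sin^2(\pi b/p)},\qquad
x:=u(\gamma)\big(Q_A(\gamma)-Q_A(\gamma^2)\big)A(\gamma)^{j-4}\neq0.$$
The integer $e$ may have either sign. By Proposition \ref{P: surgery} there is therefore an integer $M>0$ with the following property. For every $b$ and either sign there is a finite sequence of twists whose eta-invariants add up to $\pm Mx_b$ and whose composition is pseudo-isotopic to the identity on $Z$. The last condition is preserved when such sequences are concatenated. As in \eqref{EQ: final}, Proposition \ref{P: metric} now shows that every element of $\sum_b\Z\cdot Mx_b$ equals $\Delta(g)$ for a metric $g$ of $Ric>0$ on $L$.

Finally we check that the $x_b$ are linearly independent over $\Q$. The numbers $\sin^{-2}(\pi b/p)$ are the Galois conjugates of one element of the real subfield of $\Q(\gamma)$. By the group determinant formula, they are independent provided that their character sums are non-zero. Let $\theta$ be an even Dirichlet character modulo $p$. The expansion $\pi^2/\sin^2(\pi t)=\sum_{l\in\Z}(t+l)^{-2}$ gives
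$$\sum_{b=1}^{p-1}\frac{\theta(b)}{\sin^2(\pi b/p)}=\frac{2p^2}{\pi^2}\sum_{l\geq1}\frac{\theta(l)}{l^2}.$$
The right-hand side is non-zero by its Euler product. So the group generated by the $Mx_b$ has rank $(p-1)/2$ and has finite index in $\Lambda$. This proves Theorem B.\qed

\end{document}
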